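# Existence of the classical phase in canonical tensor model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo simulations have indicated that the wave function of the canonical tensor model has a classical phase, in which discrete spheres emerge. We analyze the underlying system of $R$ vectors in $\mathbb R^N$ rigorously, at the physical value $R\simeq N^2/4$ with $N$ large, in the limit where the smearing is removed. We first prove that its partition function converges. For the $SO(n+1)$-invariant arguments, with any $n$, we prove that the vectors split. Modulo a subspace of bounded dimension, all but $O(N)$ of them collapse to the origin, while at least $N/2$ do not. For almost every argument in the support of the system there is no collapse. For the $SO(2)$-invariant argument with momentum cutoff $2\le M\le c\sqrt N$, we determine the limit completely. Exactly $3M+1$ vectors survive, they form a regular polygon, and the phase of the integrand of the wave function freezes.

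## 1. Introduction

A discrete theory of quantum gravity has to explain why space looks classical. Tensor models [1] are among the candidates for such a theory. The canonical tensor model (CTM) [2] formulates one as a constrained Hamiltonian system, and its quantum constraints have an exact solution [3].

Kawano and Sasakura [4, 5] simulated this wave function. It is an integral over $R\simeq N^2/4$ vectors in $\mathbb R^N$, with a coupling $\lambda$ that must eventually be sent to infinity. They considered $SO(n+1)$-invariant arguments with $n\le3$, $N\le30$ and $\lambda\le10^7$. They saw the vectors separate into an inner and an outer bunch, with the outer bunch forming a discrete $S^n$. They called this the classical phase.

The evidence is numerical, and even the convergence of the integral rests on a conjecture of Obster and Sasakura [6]. The closest analytic work is that of Sasakura [7]. He placed a tensor of fixed dimension in a space of large dimension $N$ and found splitting transitions by a saddle point method. That analysis keeps $R$ finite, whereas CTM requires $R\propto N^2$.

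In this paper we work at the physical $R$, with no cutoff on the vectors. We prove convergence, the splitting for every $n$, and the emergence of the circle. Our results hold for large $N$, and Section 7 lists what they leave open.

We use the principle, familiar from singular learning theory [8], that such integrals are governed by log canonical thresholds. The collapse of superfluous vectors resembles the emptying of superfluous components in Bayesian mixtures [9]. The difficulty here is that $R$ exceeds the generic tensor rank. We overcome it by using a theorem of Zhuang [10] to reduce the problem to singularities that treat all replicas alike.

In Section 2, we fix the setup. In Section 3, we prove convergence. In Section 4, we establish the classical phase, and in Section 5 the emergence of the circle. In Section 6, we treat generic and nearly symmetric arguments. The last section is a summary.

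## 2. The wave function of CTM

For a real symmetric tensor $Q_{abc}$, the smeared wave function is [4, 5]

$$
\Psi(Q,\lambda)=\mathrm{const.}\,Z_{Q,\lambda}\Big\langle\prod_{j=1}^R\mathrm{Airy}(-|\phi^j|^2)\Big\rangle,\qquad 
Z_{Q,\lambda}=\int_{\mathbb R^{NR}}d\phi\,e^{-\lambda|Q-\Phi|^2}. \tag{1}
$$

Here

$$
\Phi=\sum_{j}(\phi^j)^{\otimes3},\qquad R=\Big\lfloor\frac{(N+2)(N+3)}4\Big\rfloor,\qquad \mathrm{Airy}=\mathrm{Ai}+i\,\mathrm{Bi}.
$$

Expectations and probabilities refer to the normalized integrand of $Z_{Q,\lambda}$. The rank of $Q$ is the least number of real cubes with sum $Q$.

Let $f_a$ be orthonormal real harmonics on $S^n$ of degrees $l_a\le L$, and let $N_L$ be their number. The invariant tensors of [5] are, up to normalization,

$$
Q^{SO(n+1)}=\int_{S^n}v(x)^{\otimes3}dx,\qquad v(x)_a=e^{-\alpha l_a^2/L^2}f_a(x). \tag{2}
$$

In [4, 5], $N=N_L$. If $N>N_L$, we extend the tensor by zero, as in [7].

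A vector $f$ defines the polynomial $f\cdot v(x)$ on the sphere, and with this identification $Q(f,g,h)=\int fgh$. The cubes $v(x)^{\otimes 3}$ span a space of dimension at most $N_{3L}$. Since $N_L=\binom{L+n}n+\binom{L+n-1}n$, we have

$$
\operatorname{rank}Q^{SO(n+1)}\le N_{3L}\le3^nN_L. \tag{3}
$$

It is convenient to put $\varphi=\lambda^{1/6}\phi$ and $\mu=\sqrt\lambda$, so that

$$
Z_{Q,\lambda}=\lambda^{-NR/6}\int d\varphi\,e^{-|\mu Q-\Phi(\varphi)|^2}.
$$

We call the last integral, restricted to a set, the *weight* of that set. Constants in $\lesssim$ and $\asymp$ may depend on $N$ and $Q$, but not on $\lambda$ or on the length scales introduced below. Throughout, $N$ exceeds a sufficiently large absolute constant.

## 3. Convergence of the partition function

**Theorem 1.** *For all $Q$ and $\lambda>0$, $Z_{Q,\lambda}\le C_N\lambda^{-NR/6}$.*

We first prove an algebraic estimate for a slightly larger, even number of replicas,

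$$
R'=2\lfloor0.126N^2\rfloor .
$$

### 3.1 The log canonical threshold

Let $I$ be the ideal generated by the components of $\Phi$ on $\mathbb C^{NR'}$. Consider a prime divisor $\{t=0\}$ on a smooth birational model. Let $\nu$ be the order of vanishing along it, and let $A(\nu)$ be one plus the order of the Jacobian. The log canonical threshold $\operatorname{lct}(I)$ is the minimum of $A(\nu)/\nu(I)$ over divisors whose image contains the origin. We use two known facts.

* If $I$ is invariant under a finite group acting linearly, the minimum is attained by an invariant $\nu$. This is a special case of [10, Lemma 4.8].
* For $c<\operatorname{lct}(I)$, the function $|\Phi|^{-c}$ is integrable near the origin of $\mathbb R^{NR'}$ [11].

**Proposition 2.** $\operatorname{lct}(I)\ge NR'/3$.

*Proof.* We may assume that $\nu$ is invariant under permutations of the replicas. Let $\mathbb F=\mathbb C(\phi)$, let $\mathcal O$ be the valuation ring, and let $\Bbbk$ be its residue field.

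For a full $\mathcal O$-lattice $\mathcal L\subset\mathbb F^d$, write $[\mathcal L]$ for the valuation of the determinant of a basis. This number is the sum of the corresponding numbers for a coordinate projection of $\mathcal L$ and for its kernel.

Take local coordinates $t,z_2,\dots$ along the divisor, and let $\mathcal D$ be the $\mathcal O$-span of $t\partial_t,\partial_{z_2},\dots$. Then

$$
\nu(\partial f)\ge\nu(f)\quad(\partial\in\mathcal D,\ f\in\mathbb F),\qquad A(\nu)=[\mathcal D\phi]. \tag{4}
$$

*Step 1: normalization.* Let $g=(\phi^1,\dots,\phi^N)$ and $\mathbb F_0=\mathbb C(g)$. Write the Smith form $g=u\delta u'$ over $\mathcal O\cap\mathbb F_0$, where the diagonal entries of $\delta$ have valuations $d_1\le\dots\le d_N$. Put

$$
\psi^j=(u\delta)^{-1}\phi^j,\qquad w_a=\nu(I)/3-d_a .
$$

By invariance, all $N\times N$ minors of $\phi$ have the same valuation. By Cramer's rule, the $\psi^j$ are therefore integral, and any $N$ of their reductions are independent. Moreover,

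$$
\nu(\Phi(\psi)_{abc})\ge w_a+w_b+w_c. \tag{5}
$$

By (4), the $(a,b)$ entry of $u^{-1}(\partial g)u'^{-1}$ has valuation at least $\min(d_a,d_b)$. Let $\mathcal D_0\subset\mathcal D$ consist of the derivations that kill $g$. Put $R_1=R'-N$ and

$$
\mathcal L=\{(\partial\psi^j)_{j>N}:\partial\in\mathcal D_0\}\subset\mathcal O^{N\times R_1}.
$$

Projecting $\mathcal D\phi$ to the first $N$ replicas gives

$$
A(\nu)\ge R'\sum_ad_a-\sum_{a<b}(w_a-w_b)+[\mathcal L].
$$

It thus suffices to prove

$$
[\mathcal L]\ge R'\sum_aw_a+\sum_{a<b}(w_a-w_b). \tag{6}
$$

From now on, $j>N$.

*Step 2: the equations.* Let $\mathcal L_a$ consist of the $a$-th rows of those elements of $\mathcal L$ whose earlier rows vanish. Then $[\mathcal L]=\sum_a[\mathcal L_a]$, and every term is nonnegative.

Put $m=\lfloor5N/8\rfloor$ and $x_a=a(a+1)/2$. For $a\le m$, let $E_a$ be the $x_a\times R_1$ matrix $(\psi^j_b\psi^j_c)_{b\le c\le a}$. It has full row rank, because the $\psi^j_b$ are algebraically independent and $x_m<R_1$. Let $\Sigma_a$ be the least valuation of a maximal minor of $E_a$.

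Apply $\mathcal D_0$ to (5). For $\xi\in\mathcal L_a$ and $b\le c\le a$, we obtain

$$
\nu\Big(\sum_j\psi^j_b\psi^j_c\,\xi^j\Big)\ge w_a+w_b+w_c .
$$

Use these conditions for the coordinates in a minor of least valuation, and integrality for the other coordinates. With $a'=\min(a,m)$, this gives

$$
[\mathcal L_a]\ge\sum_{b\le c\le a'}(w_a+w_b+w_c)-\Sigma_{a'}. \tag{7}
$$

*Step 3: the cost of degeneracy.* Let $\Delta=\sum_{a\le m}[\mathcal L_a]$, which is the value of $[\,\cdot\,]$ on the projection of $\mathcal L$ to the first $m$ rows. We claim that

$$
\Sigma_a\le\frac3{2N}\,\frac{a+1}{m+1}\,\Delta\qquad(a\le m). \tag{8}
$$

Fix $a$ and an integer $s\ge1$. Let $e$ be the number of elementary divisors of $E_a$ that are divisible by $t^s$. Consider

* integral quadrics $q$ in the first $a$ variables with $\nu(q(\psi^j))\ge s$ for all $j$;
* vectors $z\in\mathcal O^{R_1}$ with $E_az\equiv0\bmod t^s$.

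Their reductions form spaces $\mathcal Q$ and $\mathcal R$ over $\Bbbk$, of dimensions $e$ and $R_1-x_a+e$.

Let $p_j\in\Bbbk^a$ be the reduction of the first $a$ components of $\psi^j$. These points span $\Bbbk^a$. The gradients of $\mathcal Q$ at $p_j$ form a space whose dimension $c$ is independent of $j$, by invariance.

A count of Castelnuovo type gives $e\le x_c$. To see this, number the points from $1$, and let $\mathcal Q_i\subset\mathcal Q$ consist of the quadrics singular at $p_1,\dots,p_i$. Let $c_i$ be the dimension of their gradients at any later point. Then $\dim\mathcal Q_i-\dim\mathcal Q_{i+1}=c_i$.

If $c_{i+1}=c_i$, the gradients of $\mathcal Q_i$ at all points after $p_{i+1}$ annihilate $p_{i+1}$. So do the gradients at $p_1,\dots,p_{i+1}$. Hence $q(p_{i+1},\cdot)=0$ for all $q\in\mathcal Q_i$, which means $c_i=0$, and then $\mathcal Q_i=0$. Thus $c_i$ decreases strictly until it vanishes, and $e\le x_c$.

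For $q$ and $z$ as above and $\partial\in\mathcal D_0$,

$$
\sum_jz_j\nabla q(\psi^j)\cdot\partial\psi^j=\sum_jz_j\,\partial\big(q(\psi^j)\big)-\sum_jz_j(\partial q)(\psi^j)\equiv0\pmod{t^s}.
$$

Here $\partial q$ is the integral quadric with differentiated coefficients. Since $\Bbbk$ is infinite, we can choose $c$ quadrics in $\mathcal Q$ whose gradients are independent at every $p_j$. Pairing them with a basis of $\mathcal R$ gives linear forms with independent reductions. The projection of $\mathcal L$ to the first $m$ rows therefore has at least $c(R_1-x_a+e)$ elementary divisors divisible by $t^s$.

It remains to check that

$$
c(R_1-x_a+e)\ge\frac{2N}3\,\frac{m+1}{a+1}\,e, \tag{9}
$$

since summing over $s$ then gives (8). The inequality is linear in $e$ and holds at $e=0$, so we may take $e=x_c>0$. Put $p=(c+1)(m+1)/(a+1)$. Since $c\le a\le m$, we have $2(x_a-x_c)\le(m+1)^2-p^2$. Also, for large $N$,

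$$
2R_1-(m+1)^2=\big(0.504-\tfrac{25}{64}\big)N^2-O(N)>N^2/9 .
$$

Therefore

$$
\frac{2(R_1-x_a+x_c)}{c+1}\ge\frac{m+1}{a+1}\,\frac{N^2/9+p^2}p\ge\frac{2N}3\,\frac{m+1}{a+1},
$$

which is (9).

*Step 4: combination.* Write $[\mathcal L]=\frac57\Delta+\frac27\Delta+\sum_{a>m}[\mathcal L_a]$, and apply (7) to the last two terms. By (8), the resulting loss is

$$
\tfrac27\sum_{a\le m}\Sigma_a+(N-m)\Sigma_m\le\big(\tfrac27\cdot\tfrac{15}{32}+\tfrac9{16}+o(1)\big)\Delta=\big(\tfrac{39}{56}+o(1)\big)\Delta\le\tfrac57\Delta .
$$

Hence $[\mathcal L]\ge\kappa_1\sum_{a\le m}w_a+\kappa_2\sum_{a>m}w_a$, where

$$
\kappa_1=\tfrac27x_{m+1}+(N-m)(m+1)\sim\tfrac{65}{224}N^2,\qquad\kappa_2=x_m\sim\tfrac{25}{128}N^2 .
$$

Their mean $\bar\kappa=(m\kappa_1+(N-m)\kappa_2)/N=(0.2546\ldots+o(1))N^2$ exceeds $R'$. As $[\mathcal L]\ge0$, we may multiply the lower bound by $R'/\bar\kappa$. This yields

$$
[\mathcal L]\ge R'\sum_aw_a+\frac{R'}{\bar\kappa}\,\frac{\kappa_1-\kappa_2}N\sum_{a\le m<b}(w_a-w_b).
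$$

For nonincreasing $w$ we have $\sum_{a<b}(w_a-w_b)\le3\sum_{a\le m<b}(w_a-w_b)$. It is enough to check this for sequences with a single step, where the ratio is at most $N/(N-m)$. The coefficient of the last sum in the display grows like $N$, so (6) follows. ∎

### 3.2 The weight of long vectors

We now use even moments and Hölder's inequality, as in the circle method. Let $\gamma$ be the Gaussian probability measure on symmetric tensors with $\int e^{iP\cdot X}d\gamma(P)=e^{-|X|^2}$. For a bounded set $\Omega$ of tuples of vectors, put

$$
F_\Omega(P)=\int_\Omega e^{iP\cdot\Phi}\,d\varphi .
$$

Norms are taken in $L^q(\gamma)$. For even $q$, $\|F_\Omega\|_q^q$ is the integral over $\Omega^q$ of $\exp(-|\sum_l(-1)^l\Phi^{(l)}|^2)$, where $\Phi^{(l)}$ is the sum of cubes of the $l$-th tuple. This integrand is positive.

We also need an elementary consequence of Cramer's rule.

(★) *Suppose a $k\times k$ minor of largest modulus of a real matrix with $k$ columns is at most $D$ in modulus. Once its $k$ rows are fixed, every other row lies in a parallelepiped of volume at most $2^kD$.*

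**Lemma 3.** *Let $q$ be even and $m+q<N$. Suppose $\Omega$ consists of $m$-tuples with lengths at most $Y$ and smallest singular value at least $T$. Then*

$$
\|F_\Omega\|_q\lesssim Y^{m(m+q)}\,T^{-m(N-m-q)/2}.
$$

*Proof.* Split $\Omega$ according to the position of the largest $m\times m$ minor. Denote that block by $x$ and the remaining components by $y$. By Cramer's rule, $\|x^{-1}\|\lesssim1/T$.

Apply Minkowski's inequality to the integral over $x$, which costs a factor $Y^{m^2}$. Then expand the $q$-th moment at fixed $x$. The components of $\sum_l(-1)^l\Phi^{(l)}$ with one index in the block and two outside it are

$$
\sum_{i=1}^mx_a^i\,G_i,\qquad G_i=\sum_{l=1}^q(-1)^l\,y^{i,l}\otimes y^{i,l}.
$$

The integrand is thus at most $\prod_ie^{-cT^2|G_i|^2}$. Every $q\times q$ minor of $(y^{i,1},\dots,y^{i,q})$ has modulus at most $|G_i|^{q/2}$. By (★), each factor has integral $\lesssim Y^{q^2}T^{-q(N-m-q)/2}$. ∎

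For $T=2,4,8,\dots$, let $F_T$ correspond to the shell $T/2<|\varphi|\le T$. Let $F_1$ correspond to the unit ball. Lemma 3 with $m=1$ gives

$$
\|F_T\|_q\lesssim T^{-N/3}\qquad(q\text{ even},\ q\le N/10). \tag{10}
$$

Next use $e^{-|\Phi|^2}\lesssim|\Phi|^{-c}$ with $c$ just below $NR'/3$. Proposition 2 and homogeneity give $\|F_T\|_{R'}\lesssim T^\eta$ for every $\eta>0$. Interpolating with (10), we find

$$
\sum_T\|F_T\|_{R'-1}<\infty .
$$

For large $N$, $R/(R'-1)+1/200<1$. Hölder's inequality therefore gives the following estimate. Restrict $K\le q/200$ disjoint tuples to sets $\Omega_1,\dots,\Omega_K$, and integrate at most $R$ further vectors freely, shell by shell. Then, uniformly in the tensor $X$,

$$
\int e^{-|X-\Phi|^2}d\varphi\lesssim\prod_{i=1}^K\|F_{\Omega_i}\|_q. \tag{11}
$$

The case $K=0$ is Theorem 1. ∎

**Remark.** The conjecture of [6], as quoted in [5], asserts convergence for all $R<(N+1)(N+2)/2$. That range is too large. This follows from a construction like the classical lower bounds in Tarry's problem [12].

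For a unit vector $e$, let $\Omega=\{se+y:\ T\le|s|\le2T,\ y\perp e,\ |y|\le1\}$. The tensors $P$ with $|P\cdot\varphi^{\otimes3}|\le1$ on $\Omega$ have $\gamma$-measure $\gtrsim T^{-(N+1)(N+2)/2}$, and $F_\Omega\gtrsim T$ on them. For even $R$,

$$
\int_{\Omega^R}e^{-|\Phi|^2}=\int F_\Omega^R\,d\gamma\gtrsim T^{R-(N+1)(N+2)/2}.
$$

There are $\gtrsim T^{N-1}$ disjoint sets $\Omega$ at each scale $T=4^i$. So the integral diverges for even $R\ge(N+1)(N+2)/2-(N-1)$. This contradicts the conjecture for every $N\ge3$.

## 4. The classical phase

We now take the invariant tensors with $N=N_L$, as in the simulations.

**Theorem 4.** *Fix $n\ge1$ and $0<\varepsilon<1/6$. There is $d=d(n,\varepsilon)$ such that the following holds for $Q=Q^{SO(n+1)}$ and all large $N=N_L$. With probability tending to one as $\lambda\to\infty$, there is a subspace $U$ of dimension at most $d$ such that*

1. *all but at most $(3^{n+1}/\varepsilon+1)N$ of the $R$ vectors $\phi^j$ lie within $\lambda^{-1/6+\varepsilon}$ of $U$;*
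2. *at least $N/2$ of them are at distance at least $c$ from $U$, where $c>0$ is independent of $\lambda$.*

*Part 1 holds for every tensor of rank at most $3^nN$. For a tensor of rank $r\le\varepsilon N/10^4$, it holds with $U=0$ and at most $3r/\varepsilon$ exceptions.*

*Proof.* Suppose $Q=\sum_{j\le r}(u^j)^{\otimes3}$ with $r\le R$. Place $r$ of the $\varphi^j$ within $\mu^{-2/3}$ of $\mu^{1/3}u^j$, and place the others in the unit ball. This shows that the total weight is $\gtrsim\mu^{-2Nr/3}$. Any set of weight $\lesssim\mu^{-Nr}$ is therefore negligible.

Let $K_0=\lfloor N/2500\rfloor$. By (10) and (11), for $K\le K_0$, the set where $K$ vectors are longer than $Y$ has weight $\lesssim Y^{-NK/3}$. Taking $Y=\mu^\varepsilon$ and $K=\lceil3r/\varepsilon\rceil$ proves the last assertion.

Now let $r=3^nN$, as (3) permits. Taking $K=K_0$, we may assume that fewer than $K_0$ vectors are longer than $Y=\mu^b$, where $b=10^4\cdot3^n$. Choose

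$$
T=\mu^\varepsilon,\qquad K=\Big\lfloor\frac{\varepsilon N}{2000\,b}\Big\rfloor,\qquad q=200K,\qquad m=\Big\lceil\frac{3r}{\varepsilon K}\Big\rceil .
$$

The number $m$ is bounded in terms of $n$ and $\varepsilon$. Let $\Omega$ be the set of all $m$-tuples satisfying the hypotheses of Lemma 3. For large $N$, that lemma gives $\|F_\Omega\|_q\lesssim T^{-Nm/3}$. By (11), the configurations containing $K$ disjoint tuples from $\Omega$ have weight $\lesssim T^{-NmK/3}\le\mu^{-Nr}$.

In any other configuration, remove the vectors longer than $Y$ and then a maximal disjoint family of tuples from $\Omega$. At most $K_0+mK\le3r/\varepsilon+N$ vectors are removed.

From the rest, choose $m$ vectors successively, each farthest from the span of its predecessors. Their smallest singular value is comparable to the last of these distances, and it is less than $T$. So all remaining vectors lie within $O(T)$ of the span $U$ of the first $m-1$. This proves part 1.

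For part 2, $U^\perp$ contains a nonzero polynomial $f$ of degree at most $d$. If $g\ne0$ has degree at most $L-d$, then $Q(f,g,fg)>0$. Hence $Q(f,\cdot,\cdot)$ has rank at least $N_{L-d}$. Its restriction to $U^\perp$ has rank at least $N_{L-d}-2d\ge N/2$ for large $L$.

By compactness of the Grassmannians, the projection of $Q$ to $U^\perp$ is at a distance bounded below, uniformly in $U$, from all sums of fewer than $N/2$ cubes. By Theorem 1, the set $|\mu Q-\Phi(\varphi)|>\mu^{1/2}$ has exponentially small weight. Thus $\Phi(\phi)\to Q$ in probability, and part 2 follows. ∎

The inner bunch therefore contains a fraction $1-O(1/N)$ of all replicas.

## 5. Emergence of a discrete circle

Let $n=1$, write $M$ for the cutoff, and put $r=3M+1$. The tensor $Q=Q^{SO(2)}$ lives on a subspace $V_0\subset\mathbb R^N$ of dimension $N_0=2M+1$. Normalize $dx$ in (2) to have total mass $r$. Then, for every $\theta$,

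$$
Q=\sum_{j=1}^rv(\theta+2\pi j/r)^{\otimes3}.
$$

Let $\mathcal M$ be the set of all orderings of these regular polygons. It is a finite union of circles in $(\mathbb R^N)^r$.

**Theorem 5.** *There is an absolute constant $c_*>0$ such that the following holds for $2\le M\le c_*\sqrt N$, as $\lambda\to\infty$.*

1. *The law of $\phi$ converges weakly. In the limit, $r$ uniformly chosen replicas form a uniformly distributed element of $\mathcal M$, and all others vanish.*
2. *The $(r+1)$-th largest length $|\phi^j|$ is $O(\lambda^{-1/6})$ in probability.*
3. $Z_{Q,\lambda}\asymp\lambda^{-N(R+2r)/6+1/2}$.

### 5.1 Rigidity of the polygon

For vectors $f_1,f_2,f_3$ and a tensor $X$, put $X_i=X(f_i,\cdot,\cdot)$. Strassen's matrix [13] is

$$
\mathcal K(X)=\begin{pmatrix}0&X_3&-X_2\\-X_3&0&X_1\\X_2&-X_1&0\end{pmatrix}.
$$

It has rank at most $2k$ when $X$ is a sum of $k$ cubes.

**Lemma 6.** *Let $M\ge2$ and $N\ge N_0$.*

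*(a) If a sequence of $r$-tuples satisfies $\sum_j(u^j)^{\otimes3}\to Q$, then its distance from $\mathcal M$ tends to zero.*

*(b) On $\mathcal M$, the differential of $(u^j)\mapsto\sum_j(u^j)^{\otimes3}$ has a one-dimensional kernel.*

*(c) For suitable $f_1,f_2,f_3$, the matrix $\mathcal K(Q)$ has rank $2r$.*

In particular, $Q$ has rank $3M+1$, which is the value $22$ observed in [5] for $M=7$. We do not claim the value of the rank as new. In a Fourier basis $Q$ is a Hankel tensor, and such ranks are studied in [14], where Nie and Ye also use flattenings of this type. What we need is the rigidity in (a) and (b).

*Proof.* (a) We combine Sylvester's apolarity for binary forms with a splitting of the vectors into two groups, as in proofs of Kruskal's theorem.

Let $x^j$ be the projection of $u^j$ to $V_0$. After an arbitrarily small perturbation, any $N_0$ of the $x^j$ are independent. Pass to a subsequence along which $\operatorname{span}\{x^j:j\in S\}$ converges to a subspace $W(S)$, for every $S$ with $|S|\le N_0$.

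Call $S$ *admissible* if $M+1\le|S|\le2M$. Its complement is then admissible too, and taking limits gives

$$
Q\big(W(S)^\perp,W(S^c)^\perp,V_0\big)=0. \tag{12}
$$

Identify complex trigonometric polynomials with binary forms of degree $2M$, through $e^{i\theta}=z_0/z_1$. Then $Q(f,g,h)$ is proportional to the coefficient of $z_0^{3M}z_1^{3M}$ in $fgh$. Let $p_S$ be the greatest common divisor of $W(S)^\perp$. Its degree is at most $|S|$, with equality only if $W(S)^\perp$ consists of all its multiples.

Two coprime forms of degree $e$ generate all forms of degree at least $2e-1$. Applying this twice, we see from (12) that the middle coefficient vanishes in every multiple of $p_Sp_{S^c}$ of degree $6M$. So $p_Sp_{S^c}$ contains no monomial with both exponents at most $3M$. Its degree is at most $r$, and hence

$$
p_Sp_{S^c}=c_0z_0^r+c_1z_1^r .
$$

The subspaces are real, so the zeros are invariant under reflection in the unit circle. This forces $|c_0|=|c_1|$. Consequently $W(S)=\operatorname{span}v(\Theta_S)$ with $|\Theta_S|=|S|$, where $\Theta_S$ and $\Theta_{S^c}$ partition a regular $r$-gon.

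Any $N_0$ distinct vectors $v(\theta)$ are independent. Thus $\Theta_S$ is the set of all $\theta$ with $v(\theta)\in W(S)$, and it increases with $S$. For $j\in S$, expand the line $W(\{j\})$ in the basis $v(\Theta_S)$. The support of this expansion does not change when $S$ is enlarged.

Since $M\ge2$, any two admissible sets containing $j$ are joined by a chain of inclusions among such sets. The support therefore depends only on $j$. Supports for different indices are disjoint, because an admissible set separates the indices. We obtain $r$ disjoint nonempty subsets of one $r$-gon, so each is a single vertex.

The directions of the $x^j$ thus converge to those of a polygon. Its cubes are independent, so the $x^j$ themselves converge to it. Its squares are also independent, as $r\le4M+1$. Since $\sum_jx^j\otimes x^j\otimes(u^j-x^j)\to0$, we conclude that $u^j-x^j\to0$.

(b) Independence of the squares excludes kernel vectors with components outside $V_0$. In $V_0$, change to a complex basis in which the vertices are $(e^{ia\theta_j})_{|a|\le M}$, with $\theta_j=2\pi j/r$.

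Write a variation as $e^{ia\theta_j}\eta_{j,a}$, and put $g_s(a)=\sum_je^{is\theta_j}\eta_{j,a}$ for $0\le s<r$. The kernel equations are

$$
g_s(a)+g_s(b)+g_s(c)=0\qquad\text{whenever }a+b+c\equiv s\pmod r .
$$

Fix the integer $\sigma=a+b+c$. Then $a$ ranges over $J_\sigma=[-M,M]\cap[\sigma-2M,\sigma+2M]$. Compare the triple $(a,b+1,c)$ with $(a+1,b,c)$, and $(a+1,b+1,c-1)$ with $(a+2,b,c-1)$. This shows that $g_s$ is affine on $J_\sigma$, and hence a multiple of $a-\sigma/3$ there.

For $s=0$, this leaves one parameter, which is the rotation. For $s\ne0$, the intervals $J_s$ and $J_{s-r}$ cover $[-M,M]$ and share $\min(s,M,r-s)$ points. If they share at least two, the two affine functions agree, and so both vanish. If $s=1$ or $s=r-1$, the function vanishes at $-M$ or $M$ respectively, and again $g_s=0$.

(c) Take $f_1=\cos M\theta$, $f_2=\sin M\theta$ and $f_3=1$. Use a basis that is orthonormal for $Q_3$. Block elimination gives $\operatorname{rank}\mathcal K(Q)=2N_0+\operatorname{rank}[Q_1,Q_2]$.

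Let $H$ be multiplication by $e^{iM\theta}$, truncated to $V_0$. The commutator is proportional to $HH^*-H^*H$. This is the difference of the projections onto the modes $[0,M]$ and $[-M,0]$, so it has rank $2M$. ∎

### 5.2 Dominance of the polygon

*Proof of Theorem 5.* Put $K=\lceil e^{18}\rceil r$, and choose $c_*$ so small that $N\ge100K^2$. We first estimate the volume of

$$
\mathcal A_\mu=\{\varphi:|\Phi-\mu Q|\le1\}
$$

for large $\mu$. Place $r$ vectors within a small multiple of $\mu^{-2/3}$ of $\mu^{1/3}\mathcal M$, and the others in a small ball. This gives

$$
\operatorname{vol}\mathcal A_\mu\gtrsim\mu^{1-2Nr/3}. \tag{13}
$$

*Step 1: scales.* Order the vectors by decreasing length, and fix the shells $T_1\ge\dots\ge T_K\ge1$ of the first $K$. By Lemma 6(a), $Q$ is not a limit of sums of $r-1$ cubes, so $T_r\gtrsim\mu^{1/3}$. Define

$$
\Pi_0=\prod_{j\le r}\mu^{-1/3}T_j\gtrsim1,\qquad\Pi=\prod_{r<j\le K}T_j .
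$$

Since $\sum_{k=r}^{K-1}1/k\ge18$, some $k\in[r,K-1]$ satisfies $T_{k+1}^k\le\Pi^{1/18}$. Take the least such $k$. Then $T_k>1$, so $|\varphi^j|\asymp T_j$ for $j\le k$.

Put $\tau=T_{k+1}$ and $\Pi_1=\prod_{r<j\le k}T_j$. The first $k$ vectors satisfy

$$
X:=\sum_{j\le k}(\varphi^j)^{\otimes3}=\mu Q+O(\tau^3). \tag{14}
$$

When they are fixed, (10) and (11) bound the volume of the other vectors by a constant times $(\Pi/\Pi_1)^{-N/3}$.

*Step 2: the rows outside $V_0$.* Let $D$ be a $k\times k$ minor of $(\varphi^1,\dots,\varphi^k)$ on a set $J$ of rows outside $V_0$. We claim that

$$
|D|\lesssim\tau^{3k}\mu^{-r/2}\prod_{j\le k}T_j^{-1/2}\le\mu^{-2r/3}\,\Pi^{1/6}(\Pi_0\Pi_1)^{-1/2}=:D_*. \tag{15}
$$

By Lemma 6(c), the skew matrix $\mathcal K(Q)$ has an invertible principal submatrix of size $2r$, with indices in $V_0$. Its inverse stays bounded when $f_3$ moves in a small ball of $\mathbb R^N$. Avoiding $k$ thin slabs, choose $f_3$ in this ball with $|f_3\cdot\varphi^j|\gtrsim T_j$ for all $j\le k$.

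Take the principal submatrix of $\mathcal K(X)$ on these $2r$ indices, together with the indices $J$ in the first two blocks. By (14), it has the form

$$
\begin{pmatrix}\mu\mathcal K_0+O(\tau^3)&O(\tau^3)\\O(\tau^3)&\mathcal B\end{pmatrix},\qquad\mathcal B=O(\tau^3),
$$

where $\mathcal K_0^{-1}$ is bounded. Directly from the definition,

$$
\det\mathcal B=\Big(D^2\prod_{j\le k}f_3\cdot\varphi^j\Big)^2 .
$$

The whole matrix has rank at most $2k$. If $\tau^3/\mu$ is small, its Schur complement shows that $\mathcal B$ is within $O(\tau^6/\mu)$ of a matrix of rank at most $2k-2r$. Hence

$$
|\det\mathcal B|\lesssim\tau^{6k}(\tau^3/\mu)^{2r}.
$$

If $\tau^3/\mu$ is not small, the same bound follows from $\mathcal B=O(\tau^3)$. Since $r\le k$, we obtain (15).

Now let $J$ give the largest such minor, and put $n_1=N_0+k\le2K$. By (★), the $N-n_1$ rows outside $V_0$ and $J$ contribute a volume $\lesssim D_*^{N-n_1}$.

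*Step 3: an extra long vector is suppressed.* The remaining $n_1$ rows contribute $\lesssim T_1^{kn_1}$, and $T_1\lesssim\mu^{1/3}\Pi_0$. The volume for the given shells is thus

$$
\lesssim T_1^{kn_1}D_*^{N-n_1}(\Pi/\Pi_1)^{-N/3}\lesssim\mu^{-2Nr/3+2K^2}(\Pi_0\Pi)^{-N/6}.
$$

The sums over shells are geometric. Those with $T_{r+1}\ge\mu^{1/6}$ have total volume

$$
\lesssim\mu^{-2Nr/3+2K^2-N/36}\le\mu^{-2Nr/3-1}. \tag{16}
$$

*Step 4: the remaining shells.* If $T_{r+1}<\mu^{1/6}$, Lemma 6(a) places $\mu^{-1/3}(\varphi^1,\dots,\varphi^r)$ in an arbitrarily small neighborhood of $\mathcal M$.

Apply Lemma 6(b) in the coordinates $V_0$ and $J$. Near the compact set $\mathcal M$, the preimage of a ball of radius $h$ has volume $\lesssim h^{n_1r-1}$. By (14), these $n_1$ rows therefore contribute

$$
\lesssim\mu^{n_1r/3}(\tau^3/\mu)^{n_1r-1}\,\Pi_1^{n_1}.
$$

Multiplying by $D_*^{N-n_1}(\Pi/\Pi_1)^{-N/3}$ gives $\lesssim\mu^{1-2Nr/3}\Pi^{-N/6}$. Together with (13) and (16), this shows that $\operatorname{vol}\mathcal A_\mu\asymp\mu^{1-2Nr/3}$. It also shows that the fraction of $\mathcal A_\mu$ whose $(r+1)$-th length exceeds $\rho$ is $\lesssim\rho^{-N/6}+\mu^{-1}$.

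*Step 5: conclusion.* We have $e^{-x^2}=\int_x^\infty2he^{-h^2}dh$ and $\{|\Phi-\mu Q|\le h\}=h^{1/3}\mathcal A_{\mu/h}$. The range $h>\mu^{1/2}$ is exponentially small by Theorem 1. The estimates of Step 4 therefore hold for the weights as well, which proves parts 2 and 3.

By part 2 and Lemma 6(a), the law concentrates on the compact set of configurations in part 1. The group $SO(2)\times S_R$ preserves the law and acts transitively on this set. The limit is therefore the uniform measure. ∎

The geometry of this limit can be read off exactly. Consider the matrix $B_{ab}=\sum_j\phi_a^j\phi_b^j$ of [5], summed over the polygon. On $V_0$ it is proportional to $e^{-2\alpha l_a^2/M^2}\delta_{ab}$. Thus $-\log B$, with its lowest eigenvalue subtracted, has the spectrum $2\alpha l^2/M^2$ for $|l|\le M$. This is the spectrum of a Laplacian on the circle.

The theorem also controls the complex wave function (1). The Airy factor is bounded and nowhere zero on the negative axis, so

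$$
\Big\langle\prod_j\mathrm{Airy}(-|\phi^j|^2)\Big\rangle\longrightarrow\mathrm{Airy}(-|v|^2)^r\,\mathrm{Airy}(0)^{R-r}\ne0 .
$$

Hence $|\Psi(Q,\lambda)|\asymp Z_{Q,\lambda}$, and the sign problem disappears in the limit.

## 6. Other values of $Q$

In [5], breaking the symmetry was seen to destroy the classical phase. This is what happens generically. Write $\#Q=N(N+1)(N+2)/6$.

**Theorem 7.** *The image of $\Phi$ has nonempty interior. For almost every $Q$ in it, $\lambda^{\#Q/2}Z_{Q,\lambda}$ has a finite positive limit. For such $Q$ and every $\eta>0$, there is $c>0$ with the following property. For large $\lambda$, with probability at least $1-\eta$, all lengths $|\phi^j|$ are at most $1/c$ and all $N\times N$ minors of $\phi$ have modulus at least $c$.*

*Proof.* For $N\ge6$ and $NR\ge\#Q$, the differential of $\Phi$ is generically surjective, by the Alexander–Hirschowitz theorem [15]. The image of Lebesgue measure under $\Phi$ thus has a density $\rho$. By Theorem 1, its integrals over unit balls are uniformly bounded. By Sard's theorem, $\rho>0$ almost everywhere on the image.

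Let $\rho_i$ be the density coming from the configurations that violate the stated bounds with $c=1/i$. These sets decrease to a null set, so $\rho_i\to0$ almost everywhere. At a common Lebesgue point $Q$ of these densities,

$$
(\lambda/\pi)^{\#Q/2}Z_{Q,\lambda}\to\rho(Q),
$$

and the probability of a violation tends to $\rho_i(Q)/\rho(Q)$. ∎

For such $Q$, no $N$ vectors collapse onto a common hyperplane, in contrast with Theorem 4.

Special perturbations, on the other hand, produce spheres of any dimension. Let $x_1,\dots,x_r$ be a spherical $3L$-design on $S^n$, that is, an equal-weight quadrature exact in degree $3L$. Such designs exist with $r=O(L^n)$ [16]. Normalizing $dx$ to have mass $r$, we have $Q^{SO(n+1)}=\sum_jv(x_j)^{\otimes3}$.

Choose orthonormal vectors $e_j$ orthogonal to all $v(x)$, and put

$$
u^j=v(x_j)+\eta e_j,\qquad Q_\eta=\sum_j(u^j)^{\otimes3}.
$$

**Corollary 8.** *There is an absolute constant $C$ such that the following holds for $N\ge Cr^2$ and every $\eta\ne0$. As $\lambda\to\infty$ at $Q_\eta$, exactly $r$ vectors survive, and they converge in probability to $u^1,\dots,u^r$, up to order.*

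*Proof.* Take $V_0$ to be the span of the independent vectors $u^j$, and $\mathcal M$ to be their set of orderings. We check the analogue of Lemma 6.

The differential is injective. The matrix $\mathcal K(Q_\eta)$ has rank $2r$ whenever all $f_3\cdot u^j\ne0$. For (a), apply (12) with $S=\{j\}$. It says that $W(S)^\perp$ and $W(S^c)^\perp$ have disjoint supports as functions on $\{u^i\}$. Hence $W(\{j\})$ is the line through some $u^i$, and $W(S^c)$ is the span of the others. Different $j$ thus give different $i$, and the rest of (a) is unchanged.

Section 5.2 now applies, with $\mu^{-2Nr/3}$ in place of $\mu^{1-2Nr/3}$. ∎

Here the perturbation selects the design. In Theorem 5, by contrast, the argument is exactly invariant and the system finds the polygon itself.

## 7. Summary and future prospects

We have proved, at the physical number of replicas and for large $N$, that the integral defining the wave function converges. It has a classical phase at the $SO(n+1)$-invariant arguments for every $n$, and no collapse at almost every argument in the image of $\Phi$. For the circle with $2\le M\le c_*\sqrt N$, we obtained the limiting state, its Laplacian spectrum and the exact power of $\lambda$ in the wave function.

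Several parts of the numerical picture remain unproved.

* Our thresholds on $N$ are large and do not cover the simulated sizes. We have also not studied the transition at finite $\lambda$.
* For $N=N_L$, Theorem 4 allows a common motion of the inner vectors in a subspace of bounded dimension, and it does not determine the shape of the outer bunch.
* For $n\ge2$, we obtain the spherical shape only at the nearby arguments of Corollary 8.

The most natural next step is to extend Theorem 5 to $N=2M+1$. Lemma 6 already holds there. What is missing is a replacement for the rows outside $V_0$, which supplied the suppression in Step 2.
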